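\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\SWA}{\mathbf{SWA}}
\newcommand{\Gras}{\mathbf{\Lambda}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\nil}[1]{\mathring{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
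\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\begin{document}

\centerline{\Large\bf The image of the Schwarz embedding}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Schwarz embedding is an equivalence between smooth supermanifolds of dimension $p|q$ and all smooth functors on Grassmann algebras whose values are modelled on $\Lambda_\ev^p\times\Lambda_\od^q$. Neither local triviality nor continuity in the algebra morphisms is assumed. For super Weil algebras the only obstruction to representability is that the fibres may fail to be path connected. For functors with path connected fibres and $p,q\ge1$, Grassmann algebras with at most $q+5$ generators suffice, and this number is optimal.
\end{abstract}

\section{Introduction}

A smooth supermanifold $M$ of dimension $p|q$ gives rise to an ordinary manifold $M_A=\Hom(\cO(M),A)$ for each super Weil algebra $A$. This manifold is modelled on $A^{p|q}=A_\ev^p\times A_\od^q$, and its changes of charts have $A_\ev$-linear differentials. The \emph{Schwarz embedding} sends $M$ to the functor $A\mapsto M_A$. It is full and faithful. For Grassmann algebras this goes back to A.~S.~Schwarz and A.~A.~Voronov \cite{Schwarz,Voronov}, and for super Weil algebras it is the main theorem of L.~Balduzzi, C.~Carmeli and R.~Fioresi \cite[Theorem~4.5]{BCF1}; see also \cite{KS}.

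\medskip

To construct supermanifolds by means of this embedding one has to know its image. By \cite[Proposition~4.11]{BCF1}, a functor $F$ comes from a supermanifold if and only if it is locally isomorphic, \emph{as a functor}, to the functor of a superdomain. The same condition appears in the extensions to holomorphic supermanifolds \cite{BCF2} and to $\mathbb Z_2^n$-manifolds \cite{BIP}. It is also the definition of a supermanifold in the categorical approach \cite{Molotkov,Sachse,AL,Schuett}. It asks for charts on all the manifolds $F(A)$ at once, defined along entire fibres of $F(A)\to F(\R)$ and commuting with every algebra morphism. We know of no earlier criterion that does without such charts.

\medskip

Here we show that they exist automatically. We assume only that each $F(A)$, taken by itself, is modelled on $A^{p|q}$, and that each map $F(\rho)$, taken by itself, is smooth with $\rho$-linear differential. On Grassmann algebras every such functor comes from a supermanifold, so the embedding becomes an equivalence of categories (theorem~\ref{th:grass}). On super Weil algebras the same statement is false, and we determine exactly how it fails: $F$ always contains the functor of a supermanifold, which fills one path component of each fibre (theorem~\ref{th:weil}).

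\medskip

We also find how many Grassmann generators are needed. For $p,q\ge1$ and $N\ge3$, the embedding restricted to algebras with at most $N$ generators is an equivalence onto the functors as above with path connected fibres if and only if
\[
N\ge q+5 .
\]
For $p=0$ the threshold is $q+5$ or $q+4$, according as $q\ge1$ is even or odd (theorem~\ref{th:finite}). By contrast, $q$ generators are enough for the embedding to be full and faithful.

\medskip

Several of our tools are adapted from other settings. Lemma~\ref{lem:lead} is a graded form of the superfield expansion over a finite Grassmann algebra, studied in \cite{Rogers,JP,BG,Inoue}. The idea of recovering a bundle from its homotheties is that of J.~Grabowski and M.~Rotkiewicz \cite{GR}. They start from a smooth action of $(\R,\cdot)$, whereas our action is not even assumed to be continuous. We therefore iterate a single contraction, as in normal form theory \cite{Sternberg}. The use of universal points is taken from \cite{Voronov,KS,BCF1}.

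\medskip

Section~\ref{sec:def} fixes the definitions, and section~\ref{sec:fun} describes functions with $A_\ev$-linear differential. In section~\ref{sec:image} we state the three theorems and prove representability over Grassmann algebras. Section~\ref{sec:weil} passes to super Weil algebras. Section~\ref{sec:ex} contains the examples showing that the results are sharp.

\section{Basic definitions}\label{sec:def}

Manifolds and supermanifolds are real, smooth, finite dimensional, Hausdorff and second countable.

A \emph{super Weil algebra} is a finite dimensional commutative superalgebra $A=A_\ev\oplus A_\od$ of the form $\R\oplus\nil A$, with $\nil A$ a graded nilpotent ideal. Its \emph{height} is the least $r$ with $\nil A^{r+1}=0$. We write $\tilde a$ for the real part of $a\in A$. These algebras form the category $\SWA$. The Grassmann algebras $\Lambda_n=\Lambda(\xi_1,\dots,\xi_n)$, $n\ge0$, form the full subcategory $\Gras$, and those with $n\le N$ form $\Gras_{\le N}$. We use $\cC$ for any of these three categories.

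\begin{definition}
Let $L$ be a finite dimensional $A_\ev$-module. An \emph{$A_\ev$-manifold modelled on $L$} is a manifold with an $L$-valued atlas whose changes of charts have $A_\ev$-linear differentials. Its tangent spaces are then $A_\ev$-modules. Given $\rho\colon A\to B$, a smooth map $\phi$ from an $A_\ev$-manifold to a $B_\ev$-manifold is \emph{$\rho$-smooth} if $d\phi(av)=\rho(a)d\phi(v)$ for $a\in A_\ev$. For $\rho=\id$ we say \emph{$A_\ev$-smooth}. A \emph{chart} is any $A_\ev$-smooth diffeomorphism of an open set onto an open subset of $L$.
\end{definition}

\begin{definition}
A \emph{smooth functor} on $\cC$ is a functor $F$ assigning an $A_\ev$-manifold $F(A)$ to each object $A$ and a $\rho$-smooth map $\rho_*=F(\rho)$ to each morphism $\rho$. Morphisms of smooth functors are natural transformations with $A_\ev$-smooth components. We say that $F$ has \emph{type $p|q$} if each $F(A)$ is modelled on $A^{p|q}=A_\ev^p\times A_\od^q$.
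\end{definition}

Nothing is assumed about the dependence of $\rho_*$ on $\rho$. The morphisms $\R\to A\to\R$ make $F(\R)$ a smooth retract of $F(A)$, and we regard it as a submanifold. The retraction is written $y\mapsto\tilde y$, and its fibres are called the \emph{fibres} of $F$. All the maps $\rho_*$ fix $F(\R)$ and preserve $\tilde y$. For $U\subseteq F(\R)$ open, the points with $\tilde y\in U$ thus form a subfunctor $F_U$.

If $M$ is a supermanifold of dimension $p|q$, then $M_{(\cdot)}\colon A\mapsto M_A$ is a smooth functor of type $p|q$ \cite[Theorem~4.2]{BCF1}. For the superdomain over an open set $U\subseteq\R^p$ it is
\[
U_A=\{(x,\theta)\in A_\ev^p\times A_\od^q \mid \tilde x\in U\},
\]
with morphisms acting on each coordinate. The action of $\rho$ on $M_A$ and on $A^{p|q}$ is written simply $\rho$. A smooth functor is \emph{representable} if it is isomorphic to some $M_{(\cdot)}$.

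\begin{observation}\label{obs:taylor}
Let $K$ be a finite dimensional $A_\ev$-module. The higher differentials of a $K$-valued $A_\ev$-smooth map are symmetric, hence $A_\ev$-multilinear. By Taylor's formula, an $A_\ev$-smooth map $f\colon U_A\to K$ therefore satisfies
\[
f(x+n,\theta)=\sum_\mu \frac{n^\mu}{\mu!}\,\partial_x^\mu f(x,\theta),\qquad x\in U,\quad n\in\nil A_\ev^p ,
\]
where the sum is finite. So $f$ is determined by its restriction to $U\times A_\od^q$. Conversely, the same formula extends any smooth $f\colon U\to K$ to an $A_\ev$-smooth function $\hat f$ of the even variables.
\end{observation}

The next proposition is known \cite{Voronov,BCF1}. We recall the proof because we need it for $\Gras_{\le N}$ as well.

\begin{proposition}\label{prop:known}
Suppose $\Lambda_q\in\cC$. Then $M\mapsto M_{(\cdot)}$ is full and faithful on supermanifolds of dimension $p|q$. A smooth functor $F$ is representable if $F(\R)$ is covered by open sets $U$ such that $F_U$ is isomorphic to the functor of a superdomain of dimension $p|q$.
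\end{proposition}

\begin{proof}
Let $f_A\colon U_A\to A$ be a natural family of $A_\ev$-smooth maps. Then $s(x)=f_{\Lambda_q}(x,\xi_1,\dots,\xi_q)$ defines a section $s\in C^\infty(U)\otimes\Lambda_q$. By naturality under $\xi_j\mapsto\theta_j$, the map $f_A$ is the evaluation of $s$ on $U\times A_\od^q$, hence everywhere by observation~\ref{obs:taylor}. Thus such families correspond bijectively to sections. Applied to local coordinates, this shows that a morphism of functors is induced locally by a unique morphism of supermanifolds, and these glue by uniqueness. For the last assertion, the transition maps between the given isomorphisms come from unique isomorphisms of superdomains. These satisfy the cocycle condition, and the supermanifold obtained by gluing represents $F$.
\end{proof}

Second countability will serve as a substitute for continuity in $\rho$.

\begin{observation}\label{obs:count}
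Let $\phi$ be any map from an open interval to a second countable space. Then there is $s$ such that every neighbourhood of $\phi(s)$ contains $\phi(t)$ for some $t\ne s$. Otherwise we could choose for each $s$ a basic open set with preimage $\{s\}$, and these sets would be pairwise distinct.
\end{observation}

Suppose that the superalgebra $A$ has a grading $A=\bigoplus_{j\ge0}A^{(j)}$ with $A^{(0)}=\R$. For $t\in\R$, the \emph{homothety} $h_t\in\End(A)$ is multiplication by $t^j$ on $A^{(j)}$. Grassmann algebras carry their usual grading.

\begin{lemma}\label{lem:contract}
Let $F$ be a smooth functor on $\cC$. Suppose that $\cC=\SWA$ and $A$ is graded, or that $A=\Lambda_n$ and $\Lambda_{2n}\in\cC$. Let $y,y'\in F(A)$ lie in the fibre over $x$, and let $O$ be a neighbourhood of $x$ in $F(A)$. Then $(h_t)_*y$ and $(h_t)_*y'$ both lie in $O$ for some $t\neq0$.
\end{lemma}

\begin{proof}
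There are an algebra $Q\in\cC$ and morphisms $i_t\colon A\to Q$, $\pi_s\colon Q\to A$ with $\pi_si_t=h_{t-s}$ for all $s,t\in\R$. In the first case let $Q\subset A[\tau]$ be spanned by the $a\tau^m$ with $a\in A^{(j)}$ and $m\le j$. Put $i_t(a)=a(t-\tau)^j$ and let $\pi_s$ be evaluation at $\tau=s$. In the second case let $Q=\Lambda(\xi_j,\xi_j')$, $i_t\xi_j=t\xi_j+\xi_j'$, $\pi_s\xi_j=\xi_j$ and $\pi_s\xi_j'=-s\xi_j$.

Choose $s$ as in observation~\ref{obs:count} for $\phi(t)=((i_t)_*y,(i_t)_*y')$. The continuous map $(\pi_s)_*\times(\pi_s)_*$ sends $\phi(s)$ to $(x,x)$. So it sends some $\phi(t)$ with $t\ne s$ into $O\times O$, and $h_{t-s}$ is the required homothety.
\end{proof}

\section{$A_\ev$-smooth functions}\label{sec:fun}

If $W\subseteq A^{p|q}$ is open, a \emph{slice} of $W$ is a connected component of a set $\{(x,\theta)\in W\mid\tilde x=\text{const}\}$. It is an open subset of a real affine space.

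\begin{observation}\label{obs:alt}
If $\ell\colon A_\od^m\to A$ is $A_\ev$-multilinear, then $\eta\eta'\ell(\zeta_1,\dots,\zeta_m)$ is alternating in all its $m+2$ odd arguments. Indeed, for each $i$ it equals $\ell(\dots,\eta\eta'\zeta_i,\dots)$, which is alternating in $\eta,\eta',\zeta_i$.
\end{observation}

\begin{lemma}\label{lem:slice}
Suppose $A_\od\cdot A_\od\ne0$. Let $W\subseteq A^{p|q}$ be open and let $f\colon W\to A$ be $A_\ev$-smooth.
\begin{enumerate}
\item The real part $\tilde f$ is constant on each slice.
\item For $\eta,\eta'\in A_\od$, the second differential of $\eta\eta'f$ with respect to any single odd variable vanishes, and $\eta\eta'f$ is a polynomial map on each slice.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Clearly $df$ maps $\nil A_\ev^p$ into $\nil A$. Let $\ell\colon A_\od\to A$ be the differential in an odd variable. By observation~\ref{obs:alt}, $\eta\zeta\ell(\zeta)=0$ for all odd $\eta,\zeta$. If $\ell$ did not take values in $\nil A$, then $\ell(\zeta)$ would be invertible for a dense set of $\zeta$, and we would get $A_\od\cdot A_\od=0$.

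2. The second differential in question is symmetric, and it is alternating by observation~\ref{obs:alt}. So it vanishes. If $r$ is the height of $A$, any derivative involving more than $r$ directions in $\nil A_\ev^p$ vanishes too. Hence all derivatives of $\eta\eta'f$ along a slice of order greater than $r+q$ are zero.
\end{proof}

\begin{notation}
Until the end of section~\ref{sec:image} we write $\Lambda=\Lambda_N$, with $N\ge3$, and
\[
E=\Lambda^{(1)},\qquad \fn=\nil\Lambda_\ev,\qquad L=\Lambda^{p|q}.
\]
The annihilator of $\fn$ in $\Lambda$ is $\nil\Lambda^{N-1}$. The component of degree $j$ of $w\in L$ is $w^{(j)}$. Thus $w^{(0)}\in\R^p$ and $w^{(1)}\in E^q=E\otimes\R^q$. Let $L_d$ consist of the $w$ with $w^{(j)}=0$ for $j<d$, so that $\fn^jL=L_{2j}$. A \emph{box} is a product of open intervals in the real coordinates given by the monomial basis. It has the form $W=U\times W_1\times W_2$, with $U\subseteq\R^p$, $W_1\subseteq E^q$ and $W_2\subseteq L_2$.

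Linear maps of $E$ are identified with the endomorphisms of $\Lambda$ they induce. The linear part of $\rho\in\End(\Lambda)$ is denoted by $\bar\rho$. For $J=\{j_1<\dots<j_m\}$ we put $\theta^J=\theta_{j_1}\cdots\theta_{j_m}$.
\end{notation}

\begin{definition}
For $d\le N-2$, let $\cP_d(U)$ be the space of maps $U\times E^q\to\Lambda^{(d)}$ of the form
\[
(x,\theta)\mapsto\sum_{|J|\le d}\theta^Jf_J(x),\qquad f_J\in C^\infty(U,\Lambda^{(d-|J|)}).
\]
For $d=N-1$ and $d=N$, let $\cP_d(U)$ be the space of all smooth maps $U\times E^q\to\Lambda^{(d)}$. We also view these maps as functions on $U_\Lambda$, through $w\mapsto(w^{(0)},w^{(1)})$.
\end{definition}

\begin{lemma}\label{lem:lead}
Let $W=U\times W_1\times W_2$ be a box and let $f\colon W\to\nil\Lambda^d$ be $\rho$-smooth for some $\rho\in\End(\Lambda)$. Here $\nil\Lambda^0=\Lambda$.
\begin{enumerate}
\item $f^{(d)}$ depends only on $(w^{(0)},w^{(1)})$. If $d\ge2$, each $f^{(j)}$ depends only on $w^{(0)},\dots,w^{(j-1)}$.
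\item If $\rho=\id$ and $d\le N-2$, then $f^{(d)}$ is the restriction of an element of $\cP_d(U)$.
\item Conversely, for $d\le N$, each element of $\cP_d(U)$ is the component of degree $d$ of a $\Lambda_\ev$-smooth map $U_\Lambda\to\nil\Lambda^d$ whose values have the parity of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $df(L_{2i})=\rho(\fn)^i\,df(L)\subseteq\nil\Lambda^{d+2i}$. For part 3 take $\sum\theta^J\hat f_J(x)$ if $d\le N-2$. If $d\ge N-1$ take the function itself: its differential vanishes on $\fn L$ and has values killed by $\fn$.

We prove part 2. After a translation we may assume $0\in W_1\times W_2$. By lemma~\ref{lem:slice}, the second differential of $f$ in a single odd variable has values in $\nil\Lambda^{N-1}$. So $f^{(d)}(x,\theta)$ is affine in each $\theta_j\in E$. It is therefore a sum over $J$ of terms $\ell(\theta_{j_1},\dots,\theta_{j_m})$, where $\ell\colon E^m\to\Lambda^{(d)}$ is the component of degree $d$ of a mixed differential of $f$ at $(x,0)$.

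An element of degree less than $N$ that is killed by $E$ is zero. Hence we may cancel $\eta$, and then $\eta'$, in observation~\ref{obs:alt}. We find that $\eta'\ell(\zeta_1,\dots,\zeta_m)$ and $\ell$ itself are alternating on $E$. In particular, for $I=\{i_1,\dots,i_m\}$ the element $\ell(\xi_{i_1},\dots,\xi_{i_m})$ is killed by each $\xi_i$ with $i\in I$. Thus
\[
\ell(\xi_{i_1},\dots,\xi_{i_m})=\xi_{i_1}\cdots\xi_{i_m}\sum_{R\cap I=\emptyset,\ |R|=d-m}c_{I,R}\,\xi^R .
\]
The relation $\xi_j\ell(\xi_i,\dots)=-\xi_i\ell(\xi_j,\dots)$ shows that $c_{I,R}$ does not change when $i\in I$ is replaced by $j\notin I\cup R$. Any two sets of size $m$ disjoint from $R$ are linked by such replacements. So $c_{I,R}=c_R$, and $\ell(\zeta_1,\dots,\zeta_m)=\zeta_1\cdots\zeta_m\sum_Rc_R\xi^R$. The $c_R$ are smooth in $x$, since they are coefficients of derivatives of $f$.
\end{proof}

We record two consequences. First, if $f\colon U_\Lambda\to L_2$ is $\Lambda_\ev$-smooth, then $\id+f$ is triangular by part~1, hence a diffeomorphism of $U_\Lambda$. Second, by part~2 with $d=0,1$, every $\Lambda_\ev$-smooth map $\phi$ from a box to $L$ satisfies
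\begin{equation}\label{eq:low}
\phi^{(0)}=a(w^{(0)}),\qquad \phi^{(1)}=\beta(w^{(0)})+\bigl(1\otimes c(w^{(0)})\bigr)w^{(1)},
\end{equation}
where $c$ takes values in the real $q\times q$ matrices.

\section{The image of the Schwarz embedding}\label{sec:image}

We begin with the statements of our three theorems. Their proofs occupy the rest of the paper.

\begin{theorem}\label{th:grass}
Every smooth functor of type $p|q$ on $\Gras$ is representable. Hence the Schwarz embedding is an equivalence between supermanifolds of dimension $p|q$ and smooth functors of type $p|q$ on $\Gras$.
\end{theorem}

\begin{theorem}\label{th:weil}
Let $F$ be a smooth functor of type $p|q$ on $\SWA$. The points $y$ that can be joined to $\tilde y$ by a path in their fibre form an open subfunctor of $F$, and this subfunctor is representable. The following are equivalent:
\begin{enumerate}
\item $F$ is representable;
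\item the fibres of $F$ are path connected;
\item $F$ takes surjective morphisms to surjective maps.
\end{enumerate}
For every $p|q$ there are functors of type $p|q$ that do not satisfy these conditions.
\end{theorem}

Put $\nu(p,q)=q+4$ if $p=0$ and $q$ is odd, and $\nu(p,q)=q+5$ otherwise.

\begin{theorem}\label{th:finite}
\leavevmode
\begin{enumerate}
\item If $N\ge\nu(p,q)$, the Schwarz embedding is an equivalence between supermanifolds of dimension $p|q$ and smooth functors of type $p|q$ on $\Gras_{\le N}$ with path connected fibres.
\item If $q\ge1$ and $3\le N<\nu(p,q)$, there is a smooth functor of type $p|q$ on $\Gras_{\le N}$ that is not representable, although its fibres are Euclidean spaces and $\rho_*y$ is polynomial in $(\rho,y)$.
\end{enumerate}
\end{theorem}

The embedding preserves products \cite[Proposition~4.8]{BCF1}, so theorem~\ref{th:grass} applies to group objects.

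\begin{corollary}
Let $G$ be a smooth functor of type $p|q$ on $\Gras$. Suppose that each $G(A)$ is a group with $A_\ev$-smooth operations and that each $G(\rho)$ is a homomorphism. Then $G$ is the functor of a super Lie group of dimension $p|q$.
\end{corollary}

For the rest of this section fix $N\ge\nu(p,q)$ and a smooth functor $F$ of type $p|q$ on $\Gras_{\le N}$. Put $X=F(\Lambda)$, $X_U=F_U(\Lambda)$ and $h=h_{1/2}$. We look for a chart $k\colon X_U\to U_\Lambda$ with $k\rho_*=\rho k$ for all $\rho\in\End(\Lambda)$. We first obtain this relation modulo $L_2$, and then improve it one degree at a time.

\begin{lemma}\label{lem:germ}
Each point of $F(\R)$ lies in a chart $k\colon O\to L$ of $X$ with the following properties. It maps $O\cap F(\R)$ onto an open subset of $\R^p$, and for each $g\in\GL(E)$ we have $kg_*\equiv gk \pmod{L_2}$ near $O\cap F(\R)$.
\end{lemma}

\begin{proof}
Let $x\in F(\R)$. The monoid $\End(\Lambda)$ acts on $T=T_xX$ by differentials. Let $e_i$ be the endomorphism that fixes $\xi_i$ and kills the other generators. On $T$, the operators $h_0,e_1-h_0,\dots,e_N-h_0$ are orthogonal idempotents that kill $\fn T$. Call their images $T_0,T_1,\dots,T_N$. Since $\dim F(\R)=p$ and $\dim F(\Lambda_1)=p+q$, we have $\dim T_0=p$ and $\dim T_i=q$ for $i\ge1$. As $\fn T$ has codimension $p+Nq$, it follows that
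\[
T/\fn T=T_0\oplus T_1\oplus\dots\oplus T_N .
\]
Let $r_i\in\GL(E)$ change the sign of $\xi_i$ and fix the other generators. It preserves $T_i$ and is the identity on the other summands. So its $(-1)$-eigenspace in $T/\fn T$ lies in $T_i$.

Any chart $k$ at $x$ identifies $T/\fn T$ with $\R^p\oplus(E\otimes\R^q)$. For $g\in\GL(E)$ the map $g^{-1}kg_*k^{-1}$ is $\Lambda_\ev$-smooth. By \eqref{eq:low}, the action of $g$ on $T/\fn T$ therefore preserves $E\otimes\R^q$ and has the form $g\otimes c(g)$ there, where $c$ is a group homomorphism.

Let $v$ be a common eigenvector of the commuting involutions $c(r_i)$, and put $S=\{i\mid c(r_i)v=-v\}$. Then $\xi_j\otimes v$ is negated by the $r_i$ with $i$ in the symmetric difference of $S$ and $\{j\}$. This set must have at most one element for every $j$. Since $N\ge3$, this forces $S=\emptyset$. Hence $c(r_i)=1$, and comparing dimensions we get
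\begin{equation}\label{eq:Ti}
T_i=\xi_i\otimes\R^q\quad\text{in }T/\fn T,\qquad 1\le i\le N .
\end{equation}
If $g\xi_i=\xi_i$, then $ge_i=e_i$, so $g$ is the identity on $T_i$ and $c(g)=1$. Elements fixing some $\xi_i$ generate $\GL(E)$. Thus $c$ is trivial. This holds in every chart and at every point of $F(\R)$.

By \eqref{eq:Ti}, $k^{(0)}$ restricts to a local coordinate system on $F(\R)$. In these coordinates the restriction of $k$ to $F(\R)$ is a smooth $L$-valued map $u$ with $u^{(0)}(x)=x$. Put $\Psi(x,\theta)=\hat u(x)+(0,\theta)$. Its differential is invertible on $L/\fn L$, hence on $L$ by Nakayama's lemma. Replace $k$ by $\Psi^{-1}k$ on a smaller domain. Now $k$ maps $F(\R)$ into $\R^p$, and $g^{-1}kg_*k^{-1}$ fixes the real points. In \eqref{eq:low} for this map we therefore have $a=\id$ and $\beta=0$, and we have just seen that $c=1$.
\end{proof}

For $U\subseteq F(\R)$ open, put
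\[
X^\circ=\{y\in X_U\mid h_*^my\to\tilde y\text{ as }m\to\infty\}.
\]
This set is stable under the linear maps of $E$, because they commute with $h$.

\begin{lemma}\label{lem:basin}
Each point of $F(\R)$ has a coordinate neighbourhood $U$ for which $X^\circ$ is open and admits a chart $k$ onto $U_\Lambda$ with the following properties.
\begin{enumerate}
\item $k^{(0)}(y)=\tilde y$.
\item If $\rho\in\End(\Lambda)$ and $y,\rho_*y\in X^\circ$, then $k(\rho_*y)\equiv\rho k(y)\pmod{L_2}$.
\item $(k^{(0)},k^{(1)})$ extends to a smooth map $\kappa$ on $X_U$ whose differential kills $\fn TX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ from lemma~\ref{lem:germ}. On a small box $W=U\times W_1\times W_2$ around the image of the given point we have
\[
kh_*k^{-1}=h\circ(\id+f),
\]
where $f\colon W\to L_2$ is $\Lambda_\ev$-smooth and vanishes on $U$. After shrinking $W_1$, we can extend $f$ to a $\Lambda_\ev$-smooth map $U_\Lambda\to L_2$. Indeed, by lemma~\ref{lem:lead} we may successively subtract globally defined maps until $f$ has values in $L_{N-1}$. It is then just a smooth function of $(w^{(0)},w^{(1)})$, and we multiply it by a cutoff function of $w^{(1)}$.

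Now $H=h\circ(\id+f)$ is an $h$-smooth diffeomorphism of $U_\Lambda$, with
\[
H(w)^{(j)}=2^{-j}\bigl(w^{(j)}+f^{(j)}(w^{(0)},\dots,w^{(j-1)})\bigr).
\]
Since $f$ vanishes on $U$, induction on $j$ shows that $H^m(w)\to w^{(0)}$ uniformly on compact sets. Hence $W^+=\{w\mid H^m(w)\in W\text{ for all }m\ge0\}$ is an open neighbourhood of $U$. The sets $H^{-m}W^+$ increase to $U_\Lambda$, and the sets $h_*^{-m}k^{-1}W^+$ increase to $X^\circ$. The maps $H^{-m}kh_*^m$ between them are compatible $\Lambda_\ev$-smooth diffeomorphisms. Together they give a chart of $X^\circ$ onto $U_\Lambda$, which agrees with $k$ near $U$ and which we again call $k$.

This chart satisfies property 1 and $k^{(1)}=2^mk^{(1)}h_*^m$. Taking $m$ large, we see that property 2 holds for $\rho\in\GL(E)$.

For $\lambda\in E^*$ put $k_\lambda=(\lambda\otimes1)k^{(1)}\colon X^\circ\to\R^q$, and let $\pi_\lambda$ be the linear map $\zeta\mapsto\lambda(\zeta)\xi_1$ of $E$. Let $\lambda_1,\dots,\lambda_N$ be the basis dual to $\xi_1,\dots,\xi_N$, so that $\pi_{\lambda_1}=e_1$. We claim that
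\begin{equation}\label{eq:klambda}
k_\lambda=k_{\lambda_1}\circ(\pi_\lambda)_*\quad\text{on }X^\circ .
\end{equation}
This is clear for $\lambda=0$. By $\GL(E)$-equivariance it remains to treat $\lambda=\lambda_1$. The differentials of both sides kill $\fn TX$, so both are functions of $(k^{(0)},k^{(1)})$. Both are halved by $h_*$, so both are linear in $k^{(1)}$. Their differentials along $U$ agree by \eqref{eq:Ti}, and the claim follows.

Since $\pi_\lambda\rho=\pi_{\lambda\circ\bar\rho}$, equation \eqref{eq:klambda} gives property 2 for all $\rho$. Finally, $X^\circ$ is a $\GL(E)$-stable neighbourhood of $U$. By lemma~\ref{lem:contract} it contains the image of $F_U(\Lambda_1)$ under the inclusion $\Lambda_1\subset\Lambda$, and therefore contains $(\pi_\lambda)_*X_U$. So the right side of \eqref{eq:klambda} is defined on all of $X_U$. Taking $\lambda=\lambda_1,\dots,\lambda_N$ gives property~3, because $\pi_\lambda$ and $h_0$ kill $\fn$.
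\end{proof}

From now on $U$, $k$ and $\kappa$ are as in lemma~\ref{lem:basin}.

\begin{lemma}\label{lem:path}
If the fibres of $X$ are path connected, then $X^\circ=X_U$.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,1]\to X_U$ be a path in a fibre, with $\gamma(t)\in X^\circ$ for $t<1$. Since $X^\circ$ is open, it is enough to show that $\gamma(1)\in X^\circ$.

Use a chart to identify a neighbourhood of $\gamma(1)$ in $X_U$ with a bounded box $W$, with coordinate $w$. Let $\Sigma$ be the slice of $W$ through $\gamma(1)$. By lemma~\ref{lem:slice}, applied in the chart $k$, we have $\gamma(t)\in\Sigma$ for $t$ near $1$. Let $D$ be the component of $\Sigma\cap X^\circ$ containing $\gamma(t)$ for $t<1$ near $1$. We shall prove that $D=\Sigma$. On $W$ the map $\kappa$ depends only on $(w^{(0)},w^{(1)})$. On $D$ the following hold.
\begin{itemize}
\item[(a)] $k^{(0)}$ is constant, and $k^{(1)}=\beta+(1\otimes c)w^{(1)}$ with $\beta$ and $c$ constant. The Jacobian determinant of $\kappa$ with respect to $(w^{(0)},w^{(1)})$ is a nonzero constant.
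\item[(b)] The functions $k^{(j)}$ for $j\le N-2$, and $dk(v)$ for fixed $v\in L_2$, are polynomial and hence bounded.
\end{itemize}
Here (a) follows from \eqref{eq:low} and the connectedness of $D$. Statement (b) is lemma~\ref{lem:slice} applied to $k$ and its partial derivatives, since $dk(\eta\eta'v)=\eta\eta'\,dk(v)$.

Suppose $D\ne\Sigma$. Any two points of $\Sigma$ are joined by a broken line whose segments are parallel to coordinate axes. So there is such a segment $w(t)$, $0\le t\le1$, with $w(t)\in D$ for $t<1$ and $w(1)\notin X^\circ$. Along every segment of this kind $k(w(t))$ is unbounded. Otherwise $w(t)$ would accumulate, as $t\to1$, at a point of $X^\circ$, which is impossible since $X$ is Hausdorff.

By (b), no such segment has its direction in $L_2$. Consequently $D$ contains, with each of its points, all points of $W$ with the same $(w^{(0)},w^{(1)})$. Moreover our segment has a coordinate direction in $E^q$. By (a), there is a subspace $E'\subset E$ of dimension at most $q+1$ with $k^{(1)}(w(t))\in(E')^q$ for all $t<1$.

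By (a) and continuity, the Jacobian determinant of $\kappa$ is nonzero at $w(1)$. So $\kappa$ determines $(w^{(0)},w^{(1)})$ on an open neighbourhood $W'\subseteq W$ of $w(1)$. For $s>0$ let $g_s\in\GL(E)$ be the identity on $E'$ and multiplication by $s$ on a fixed complement. Observation~\ref{obs:count} and the group law give an $s\ne1$ with $(g_s)_*w(1)\in W'$. For $t<1$ near $1$, the points $w(t)$ and $(g_s)_*w(t)$ lie in $W'$ and have the same image under $\kappa$. They are thus joined by a segment in $D$ with direction in $L_2$. By (b), the difference
\[
k\bigl((g_s)_*w(t)\bigr)-k(w(t))
\]
stays bounded.

On the other hand, $k(g_s)_*k^{-1}=g_s\circ(\id+f)$ with $f\colon U_\Lambda\to L_2$ a $\Lambda_\ev$-smooth map. Let $j$ be the least degree in which $k(w(t))$ is unbounded. Since $f^{(j)}$ depends only on lower degrees, $(g_s-1)k^{(j)}(w(t))$ is bounded. But $j\ge N-1>\dim E'$ by (b). So the eigenvalues of $g_s$ on $\Lambda^{(j)}$ are positive powers of $s$, and $g_s-1$ is invertible there. This is a contradiction.
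\end{proof}

The next lemma is the source of the number $q+5$. Its proof has one case for $d\le N-2$ and one for $d\ge q+4$, and these cover all degrees exactly when $N\ge q+5$. We write $\xi=(\xi_1,\dots,\xi_q)$.

\begin{lemma}\label{lem:cocycle}
Let $2\le d\le N$, and suppose that $d\le N-2$ or $d\ge q+4$. Let $b\colon U\times\Lambda_\od^q\to\Lambda^{(d)}$ be smooth in $x$ for each fixed $\theta$. Suppose that for every $\rho\in\End(\Lambda)$
\begin{equation}\label{eq:cob}
c_\rho(x,\theta)=b(x,\rho\theta)-\bar\rho\,b(x,\theta)
\end{equation}
is a smooth function of $(x,\theta^{(1)})$, and that $\bar\rho^{-1}c_\rho\in\cP_d(U)$ when $\rho$ is invertible. Then $b\in\cP_d(U)$.
\end{lemma}

\begin{proof}
Elements of $\cP_d(U)$ satisfy the hypotheses, so we may subtract them from $b$ at will.

\smallskip
\emph{Case $d\le N-2$.} For an automorphism $g$ write
\[
\bar g^{-1}c_g=\sum_J\theta^J\gamma_J(g)\quad\text{on }U\times E^q,\qquad\gamma_J(g)\in C^\infty(U,\Lambda^{(d-|J|)}).
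\]
The coefficients are unique because $d\le N$. From \eqref{eq:cob} we get
\begin{equation}\label{eq:gamma}
\gamma_J(g_1g_2)=\bar g_2^{-1}\gamma_J(g_1)+\gamma_J(g_2).
\end{equation}
We first make all of them vanish.

Subtracting $\theta^J\beta_J(x)$ from $b$ changes $\gamma_J(h)$ by $-(2^{d-|J|}-1)\beta_J$. So we may assume $\gamma_J(h)=0$ for $|J|<d$. Applying \eqref{eq:gamma} to $gh=hg$ then gives $\gamma_J(g)=0$ for $g\in\GL(E)$ and $|J|<d$.

For $|J|=d$, the map $\gamma_J$ is a homomorphism to an abelian group, so it vanishes on $\mathrm{SL}(E)$. Let $g$ rescale $\xi_N$ only, and let $\theta\in E^q$ not involve $\xi_N$. Then
\[
\sum_{|J|=d}\theta^J\gamma_J(g)=(g^{-1}-1)\,b(x,\theta).
\]
The left side does not involve $\xi_N$ and the right side is divisible by it, so both vanish. As $d<N$, this gives $\gamma_J(g)=0$. Hence all $\gamma_J$ vanish on $\GL(E)$.

Next let $\bar g=\id$, and suppose that $g$ moves only one generator $\xi_i$. Then $c_g(x,\theta)=0$ whenever $\theta\in E^q$ does not involve $\xi_i$. By homogeneity, each $\theta^J\gamma_J(g)$ vanishes for such $\theta$. A monomial of degree $d-|J|$ omits at least $|J|$ generators other than $\xi_i$, so $\gamma_J(g)=0$. These automorphisms generate the group of all $g$ with $\bar g=\id$, as one sees by removing the lowest degree terms of the $g\xi_i-\xi_i$ successively. We conclude that
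\[
b(x,g\theta)=\bar g\,b(x,\theta)\quad\text{for every automorphism }g .
\]

In particular $b(x,\xi)$ is fixed by the rescalings of $\xi_{q+1},\dots,\xi_N$. So it has the form $\sum_{|J|=d}\xi^Jf_J(x)$, with $J\subseteq\{1,\dots,q\}$ and $f_J$ smooth and real. Subtracting $\sum\theta^Jf_J(x)$ changes no $c_\rho$, so we may assume $b(x,\xi)=0$.

Call the dimension of the span of $\theta_1^{(1)},\dots,\theta_q^{(1)}$ the rank of $\theta$. We show by descending induction on the rank that $b(x,\theta)=0$. If the rank is $q$, then $\theta=g\xi$ for an automorphism $g$, and we are done. If it is $r<q$, choose $\rho$ with $\rho\xi=\theta$ and $\operatorname{rank}\bar\rho>r$. This is possible because the image of $\xi_{q+1}$ is arbitrary. For $\theta'$ in a dense subset of $E^q$, both $\theta'$ and $\rho\theta'$ have rank greater than $r$, so $c_\rho(x,\theta')=0$. By continuity $c_\rho=0$, and therefore $b(x,\theta)=\bar\rho\,b(x,\xi)=0$.

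\smallskip
\emph{Case $d\ge N-1$ and $d\ge q+4$.} We have to show that $b$ is a smooth function of $(x,\theta^{(1)})$. If $\bar\rho$ has rank at most $q+3$, it kills $\Lambda^{(d)}$, and then
\begin{equation}\label{eq:smallrank}
b(x,\rho\theta)=c_\rho(x,\theta).
\end{equation}
Let $\rho$ send $\xi$ to a given $\theta$, send $\xi_{q+1},\xi_{q+2},\xi_{q+3}$ to given odd elements $\eta_1,\eta_2,\eta_3$, and kill the other generators. Adding $\xi_{q+1}\xi_{q+2}\xi_{q+3}$ to one entry of $\xi$ does not change $c_\rho(x,\xi)$. So adding $\eta_1\eta_2\eta_3$ to one entry of $\theta$ does not change $b(x,\theta)$. Hence $b$ depends only on $(x,\theta^{(1)})$, and we regard it as a function on $U\times E^q$. Taking for $\rho$ a projection in \eqref{eq:smallrank}, we see that $b$ is smooth on $U\times(E')^q$ for each subspace $E'$ of dimension at most $q+1$.

Let $b_j(x,\theta)$ be the $j$th Taylor coefficient of $t\mapsto b(x,t\theta)$ at $t=0$. It is smooth in $x$, and polynomial of degree at most $j$ on each such $(E')^q$. Every line in $E^q$ parallel to a coordinate axis lies in some $(E')^q$. So $b_j$ is polynomial of degree at most $j$ in each real coordinate of $\theta$ separately. By Lagrange interpolation it is a polynomial in $\theta$ with coefficients smooth in $x$. Subtracting $b_0+\dots+b_d$, we may assume that $b(x,t\theta)=O(t^{d+1})$ for each $(x,\theta)$.

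The function $c(x,\theta)=b(x,\theta)-2^db(x,\theta/2)=-2^dc_h(x,\theta)$ is smooth. It is $O(t^{d+1})$ along each ray, so its derivatives in $\theta$ of order at most $d$ vanish at $\theta=0$. Telescoping gives
\[
b(x,\theta)=\sum_{m\ge0}2^{md}\,c(x,2^{-m}\theta).
\]
Each derivative of the $m$th term is $O(2^{-m})$, uniformly on compact sets. Hence $b$ is smooth.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:finite}, part 1]
The fibres of $M_{(\cdot)}$ are Euclidean spaces, and the embedding is full and faithful by proposition~\ref{prop:known}. It remains to show that $F$ is representable if its fibres are path connected. By lemmas~\ref{lem:basin} and~\ref{lem:path} we may identify $X_U$ with $U_\Lambda$ in such a way that, for $d=2$,
\begin{equation}\label{eq:ind}
\rho_*\equiv\rho\pmod{L_d}\quad\text{for all }\rho\in\End(\Lambda).
\end{equation}

Assume \eqref{eq:ind} for some $d$ with $2\le d\le N$, and put $c_\rho=(\rho_*-\rho)^{(d)}$. By lemma~\ref{lem:lead}, this is a smooth function of $(w^{(0)},w^{(1)})$. If $\rho$ is invertible, then $\rho^{-1}\rho_*-\id$ is $\Lambda_\ev$-smooth, so the coordinates of $\bar\rho^{-1}c_\rho$ lie in $\cP_d(U)$. Functoriality gives
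\[
c_{\rho\sigma}=c_\rho\circ\sigma+\bar\rho\,c_\sigma .
\]
For $\theta\in\Lambda_\od^q$ let $\sigma_\theta$ send $\xi$ to $\theta$ and kill the other generators. Put $b(x,\theta)=c_{\sigma_\theta}(x,\xi)$. Since $\rho\sigma_\theta=\sigma_{\rho\theta}$, equation \eqref{eq:cob} holds.

By lemma~\ref{lem:cocycle}, the coordinates of $b$ lie in $\cP_d(U)$. The only case not covered by that lemma is $p=0$, $q$ odd, $N=q+4$ and $d=q+3$. There $d$ is even, so $L$ has no component of degree $d$ and $b=0$.

By lemma~\ref{lem:lead} there is a $\Lambda_\ev$-smooth map $f\colon U_\Lambda\to L_d$ with $f^{(d)}=b$. Then $\id-f$ is a diffeomorphism of $U_\Lambda$, and \eqref{eq:cob} says that
\[
(\id-f)\circ\rho_*\equiv\rho\circ(\id-f)\pmod{L_{d+1}}.
\]
Changing the chart by $\id-f$, we obtain \eqref{eq:ind} for $d+1$. As $L_{N+1}=0$, we end with a chart $k$ of $X_U$ onto $U_\Lambda$ such that $k\rho_*=\rho k$ for all $\rho\in\End(\Lambda)$.

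For $n\le N$ let $\iota_n\colon\Lambda_n\to\Lambda$ and $\pi_n\colon\Lambda\to\Lambda_n$ be the standard inclusion and projection. The map $\pi_nk(\iota_n)_*\colon F_U(\Lambda_n)\to U_{\Lambda_n}$ is $(\Lambda_n)_\ev$-smooth, with inverse $(\pi_n)_*k^{-1}\iota_n$. These maps commute with any $\rho\colon\Lambda_n\to\Lambda_m$, because $k$ commutes with $\iota_m\rho\pi_n$. So $F_U$ is the functor of a superdomain, and proposition~\ref{prop:known} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:grass}]
Let $F$ be defined on all of $\Gras$, and let $N\ge\nu(p,q)$. The set $X^\circ$ of lemma~\ref{lem:basin} is a $\GL(E)$-stable neighbourhood of $U$. Lemma~\ref{lem:contract} now applies to $\Lambda_N$ and gives $X^\circ=X_U$. So the fibres of $F(\Lambda_N)$ are path connected, and so are those of its retracts $F(\Lambda_n)$, $n\le N$.

By part 1 of theorem~\ref{th:finite}, the restriction of $F$ to $\Gras_{\le N}$ is represented by a supermanifold $M^N$. By proposition~\ref{prop:known}, the representations of this restriction by $M^N$ and by $M^{N+1}$ differ by an isomorphism $M^N\cong M^{N+1}$. Hence a representation on $\Gras_{\le N}$ extends to $\Gras_{\le N+1}$, and by induction to $\Gras$.
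\end{proof}

\begin{remark}
In the proof of theorem~\ref{th:finite} we used the model of $F(\Lambda_n)$ only for $n=0,1,N$. So in theorem~\ref{th:grass} it is enough that $F(\Lambda_n)$ be modelled on $\Lambda_n^{p|q}$ for $n=0,1$ and infinitely many other $n$.
\end{remark}

\section{Functors on super Weil algebras}\label{sec:weil}

Let $F$ be a smooth functor of type $p|q$ on $\SWA$. By theorem~\ref{th:grass} we may identify its restriction to $\Gras$ with $M_{(\cdot)}$ for a supermanifold $M$. We shall extend this identification by means of the algebras
\[
P_{k,l,r}=\R[z_1,\dots,z_k]/(z_1^{r+1},\dots,z_k^{r+1})\otimes\Lambda_l,\qquad r\ge1 .
\]
The letter $P$ always denotes one of them. Every super Weil algebra is a quotient of some $P$.

In coordinates centred at a point $x$ of $M$, the fibre of $M_A$ over $x$ is the vector space $\nil A^{p|q}=\nil A_\ev^p\times A_\od^q$. Let $u$ be the tuple of generators of $P_{p,q,r}$. If $r$ is at least the height of $A$, each point of this fibre is $\sigma u$ for a unique morphism $\sigma\colon P_{p,q,r}\to A$.

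\begin{lemma}\label{lem:alpha}
The identification on $\Gras$ extends to a morphism of smooth functors $\alpha\colon M_{(\cdot)}\to F$. Each $\alpha_P$ is a diffeomorphism, and each $\alpha_A$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
The map $z\mapsto\xi_1\xi_2+\dots+\xi_{2r-1}\xi_{2r}$ identifies $\R[z]/(z^{r+1})$ with the subalgebra of $\Lambda_{2r}$ fixed by a finite group. This group permutes the $r$ pairs of generators and changes the signs of both members of a pair. Taking tensor products, we identify each $P$ with the fixed subalgebra of a finite group acting linearly on some $\Lambda_n$. Let $\iota\colon P\to\Lambda_n$ be the inclusion, and give $P$ the induced grading.

The fixed points of this group in $M_{\Lambda_n}$ form the submanifold $M_P$. Hence $\iota_*$ defines a $P_\ev$-smooth map $\beta_P\colon F(P)\to M_P$. It commutes with homotheties, and
\begin{equation}\label{eq:beta}
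\beta_P\,\sigma_*=\sigma\quad\text{for every }\sigma\colon\Lambda_m\to P .
\end{equation}
Take $m=1$. We see that at a point of $F(\R)$ the image of $d\beta_P$ contains $\R^p$ and $P_\od^q$. These generate the module $P^{p|q}$. So $d\beta_P$ is surjective there, and it is bijective by dimension. Thus $\beta_P$ is a diffeomorphism near each point of $F(\R)$.

By lemma~\ref{lem:contract}, any two points of a fibre can be moved into such a neighbourhood by one invertible homothety. So $\beta_P$ is injective and is everywhere a local diffeomorphism. Its image is an open neighbourhood of $M_\R$ that is stable under homotheties, hence is all of $M_P$.

For $\rho\colon P\to P'$, the maps $\beta_{P'}\rho_*\beta_P^{-1}$ and $\rho$ from $U_P$ to $U_{P'}$ are both $\rho$-smooth. By \eqref{eq:beta} with $m=q$ they agree on $U\times P_\od^q$, so they are equal by observation~\ref{obs:taylor}. We may therefore identify $F$ with $M_{(\cdot)}$ on all the algebras $P$.

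Now let $A$ be arbitrary. Write $y\in M_A$ as $\pi z$, with $\pi\colon P\to A$ and $z\in M_P$, and put $\alpha_A(y)=\pi_*z$. Suppose also $y=\pi'z'$. For large $r$ we have $z=\sigma u$ and $z'=\sigma'u$. Then $\pi\sigma=\pi'\sigma'$, and so $\pi_*z=(\pi\sigma)_*u=\pi'_*z'$. Thus $\alpha$ is well defined, and it is clearly natural. If $\pi$ is surjective, it induces a surjective submersion $M_P\to M_A$, so $\alpha_A\pi=\pi_*$ shows that $\alpha_A$ is $A_\ev$-smooth.

The morphisms $A\to\Lambda_1$ correspond to the linear forms on $A_\od/\nil A_\ev A_\od$. So the common kernel of the induced maps $A^{p|q}\to\Lambda_1^{p|q}$ is $\nil A_\ev A^{p|q}$. The maps $M_A\to M_{\Lambda_1}$ factor through $\alpha_A$, and the differentials of the maps $F(A)\to F(\Lambda_1)$ kill $\nil A_\ev\,TF(A)$. Hence at every point $d\alpha_A$ is injective modulo $\nil A_\ev$. Its source and target are isomorphic modules, so it is bijective modulo $\nil A_\ev$. By Nakayama's lemma it is surjective, and therefore bijective.
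\end{proof}

\begin{lemma}\label{lem:inj}
Each $\alpha_A$ is injective.
\end{lemma}

\begin{proof}
It suffices to work in the fibres $\nil A^{p|q}$ over one point of $M$. Write $y\sim y'$ if $\alpha_A(y)=\alpha_A(y')$. This relation is preserved by algebra morphisms. We claim that if $y\sim y'$, there is a continuous map $\delta$ of $\nil A^{p|q}$ to itself such that
\begin{equation}\label{eq:translate}
y+w\sim y'+w+\delta(w)\ \text{ for all }w,\qquad \delta(w)=0\ \text{ if }\nil Aw=0 .
\end{equation}

Take $P=P_{p,q,r}$ with $r$ at least the height of $A$. Since $\alpha_{A\otimes P}$ is a local diffeomorphism, for small $t$ there are $A\otimes P$-points $y_t'\sim y+tu$ with $y'_t\to y'$ as $t\to0$. The reduction of $y_t'$ modulo $\nil P$ is equivalent to $y'$ and close to it, so it equals $y'$ for small $t$. The reduction modulo $\nil A$ equals $tu$, because $\alpha_P$ is injective. Fix such a $t\ne0$. Then the coordinates of $y_t'-y'-tu$ lie in $\nil A\otimes\nil P$. Applying the morphism $A\otimes P\to A$ that is the identity on $A$ and sends $u$ to $w/t$, we obtain \eqref{eq:translate}.

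Suppose now that $y\sim y'$ and $y\neq y'$. The set of $w$ for which the two equivalent points in \eqref{eq:translate} coincide is closed. It is also open, since $\alpha_A$ is locally injective. It does not contain $0$, so it is empty. Taking $w=-y$ gives a point $v\ne0$ with $0\sim v$.

Replace $A$ by a quotient of least dimension in which $v$ remains nonzero. Choose a homogeneous $s\in\nil A$ with $s\ne0$ and $\nil As=0$. By minimality, the coordinates of $v$ lie in $\R s$. Consider the super Weil algebra
\[
C=(\R\oplus\nil A\oplus\nil A)\big/\R(\sqrt2\,s,-s),
\]
where the two copies of $\nil A$ have product zero. The two natural morphisms $A\to C$ send $v$ to points $v_1\ne0$ and $\sqrt2\,v_1$. Both are equivalent to $0$, and $\nil Cv_1=0$. By \eqref{eq:translate} for $C$, we have $tv_1\sim(t+1)v_1$ and $tv_1\sim(t+\sqrt2)v_1$ for all real $t$. Hence $(m+n\sqrt2)v_1\sim0$ for all integers $m,n$. This contradicts the local injectivity of $\alpha_C$.
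\end{proof}

\begin{proof}[Proof of theorem~\ref{th:weil}]
By the two lemmas we may regard $M_{(\cdot)}$ as an open subfunctor of $F$. To see that its fibres are path components of those of $F$, let $\gamma\colon[0,1]\to F(A)$ be a path in a fibre, with $\gamma(t)\in U_A$ for $t<1$. Here $U$ is a coordinate domain of $M$. We must show that $\gamma(1)\in U_A$.

Let $j\colon A\to B=A\otimes\Lambda_2$ be the inclusion, and choose a chart $k\colon O\to B^{p|q}$ of $F(B)$ at $j_*\gamma(1)$. By part 1 of lemma~\ref{lem:slice}, the points $k(j_*\gamma(t))$ with $t<1$ near $1$ lie in one slice of $k(O\cap U_B)$. By part 2, the map $\xi_1\xi_2k^{-1}$ is polynomial on that slice, where $k^{-1}$ is expressed in the coordinates of $U_B$. Since $k(j_*\gamma(t))$ converges as $t\to1$, so do the coordinates of $\xi_1\xi_2\gamma(t)$. Multiplication by $\xi_1\xi_2$ is injective on $A$, so $\gamma(t)$ converges in $U_A$. As $F(A)$ is Hausdorff, $\gamma(1)\in U_A$.

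This proves the first assertion, and shows that condition 2 implies condition 1. Condition 1 clearly implies conditions 2 and 3. If condition 3 holds, take a surjection $\pi\colon P\to A$. Then $F(A)=\pi_*F(P)=M_A$, so condition 1 holds. The last assertion is proved in example~\ref{ex:weil}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:ex}

We first show that the number of generators in theorem~\ref{th:finite} cannot be lowered.

\begin{proof}[Proof of theorem~\ref{th:finite}, part 2]
If $p\ge1$ let $d=\min(N,q+3)$. If $p=0$ let $d$ be the odd one of the numbers $N-1$ and $N$. In both cases
\[
d\in\{N-1,N\},\qquad 3\le d\le q+3,
\]
and $\R^{p|q}$ has a basis vector of the parity of $d$. Let $e$ be the first such vector. For $n\le N$ and $w=(x,\theta)\in\Lambda_n^{p|q}$ put
\[
b(\theta)=\theta_1^{(3)}\prod_{j=1}^{d-3}\theta_j^{(1)},\qquad \Phi(w)=w+b(\theta)e .
\]
The map $\Phi$ is a diffeomorphism: it is triangular if $d>3$, and it doubles $\theta_1^{(3)}$ if $d=3$. Define $F(\Lambda_n)=\Lambda_n^{p|q}$, with its standard $(\Lambda_n)_\ev$-manifold structure, and $\rho_*=\Phi\rho\Phi^{-1}$. This is a functor.

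Since $d+2>N$, we have $\rho b(\theta)=\bar\rho b(\theta)$. Also $(\rho\theta_1)^{(3)}=\bar\rho(\theta_1^{(3)})+(\rho(\theta_1^{(1)}))^{(3)}$, and $\Phi$ does not change $\theta^{(1)}$. Therefore
\[
\rho_*w=\rho w+\bigl(\rho(\theta_1^{(1)})\bigr)^{(3)}\prod_{j=1}^{d-3}\bar\rho(\theta_j^{(1)})\;e .
\]
The last term depends only on $\theta^{(1)}$, and its values are killed by all even nilpotents. So $\rho_*$ is $\rho$-smooth. Thus $F$ is a smooth functor of type $p|q$, with Euclidean fibres and with $\rho_*w$ polynomial in $(\rho,w)$.

Let $l=\max(d-3,1)$ and $\Lambda=\Lambda_N$. For $\theta\in\Lambda_\od^l$ let $\sigma_\theta\colon\Lambda_l\to\Lambda$ send $\xi_j$ to $\theta_j$. In a representable functor the map $\theta\mapsto(\sigma_\theta)_*y$ is $\Lambda_\ev$-smooth for each $\Lambda_l$-point $y$, because its coordinates are real polynomials in $\theta_1,\dots,\theta_l$. For our $F$ and $y=\Phi(0;\xi_1,\dots,\xi_l,0,\dots,0)$, this map is $\theta\mapsto\Phi(0;\theta,0,\dots,0)$. If $F$ were representable, $b$ would thus be $\Lambda_\ev$-smooth. But $b$ has values in $\Lambda^{(d)}$, and it does depend on $\theta_1^{(3)}$ because $d\le N$. This contradicts part 1 of lemma~\ref{lem:lead}.
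\end{proof}

We turn to the condition on the fibres. Let $S$ be a functor from $\cC$ to finite sets such that $S(\R)$ is a point. Then $A\mapsto A^{p|q}\times S(A)$ is a smooth functor of type $p|q$. If some $S(A)$ has more than one element, it has disconnected fibres and is not representable.

\begin{example}\label{ex:weil}
On $\SWA$ we use a polynomial that does not belong to its Jacobian ideal at the origin, a device familiar from the work of H.-J.~Reiffen \cite{Reiffen}. Let $f=x^5+y^5+x^2y^2$ and
\[
S(A)=\{f(a,b)\mid a,b\in\nil A_\ev,\ f_x(a,b)=f_y(a,b)=0\}\subseteq A .
\]
This is a functor, $S(\R)=\{0\}$, and $0\in S(A)$ for all $A$. The polynomial map $\nil A_\ev\times\nil A_\ev\to A$ defined by $f$ has zero differential at the points $(a,b)$ in question. A real polynomial has only finitely many critical values, so each $S(A)$ is finite.

Now let $A=\R[x,y]/I$, with $I=(f_x,f_y)+(x,y)^6$. The class of $f$ lies in $S(A)$. Define a linear form $\ell$ on $\R[x,y]$ by $\ell(x^5)=\ell(y^5)=2$, $\ell(x^2y^2)=-5$, and $\ell=0$ on the other monomials. The only monomial multiples of $f_x$ and $f_y$ that involve these three monomials are $xf_x=5x^5+2x^2y^2$ and $yf_y=5y^5+2x^2y^2$. So $\ell$ vanishes on $I$, whereas $\ell(f)=-1$. Hence $S(A)$ has at least two elements, and theorem~\ref{th:grass} fails with $\SWA$ in place of $\Gras$.
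\end{example}

\begin{example}
On $\Gras_{\le N}$, $N\ge1$, put $S(\Lambda_N)=\{0,1\}$ and $S(\Lambda_n)=\{0\}$ for $n<N$. Let automorphisms act as the identity and all other morphisms as the constant map to $0$. This shows that the condition on the fibres cannot be omitted from theorem~\ref{th:finite}.
\end{example}

\begin{remark}
Theorem~\ref{th:grass} depends on second countability. Without it we could take $S(A)=\nil A$ with the discrete topology. Nor is it enough to prescribe the dimensions of the $F(A)$ in place of their models. The smooth functor $A\mapsto\R\times\nil A_\ev$, with $\nil A_\ev$ acting as zero on the first factor, has the dimensions of a functor of type $1|0$. It is not representable, because its tangent modules at $A=\Lambda_2$ are not free.
\end{remark}

\end{document}
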